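\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[theo]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{$R_{II}$ type recurrences, chain sequences and necessary and sufficient conditions for positive orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Sri Ranga showed that the polynomials given by
$P_{n+1}=(x-c_{n+1})P_n-d_{n+1}(x^2+1)P_{n-1}$ have a positive orthogonality measure on the real line if $\{d_{n+1}\}$ is a chain sequence with multiple parameter sequences. We replace this hypothesis by an explicit condition on the coefficients which is necessary and sufficient. We also determine the chain sequences for which a measure exists whatever the real numbers $c_n$ are. The criterion extends to variable nodes of moderate growth. For arbitrary nonreal nodes, where it can fail, we prove a necessary and sufficient condition in terms of Weyl discs.
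\end{abstract}

Mathematics Subject Classification. 42C05, 30E05, 30B70.

Keywords. $R_{II}$ type recurrence, chain sequences, Favard theorem, Nevanlinna--Pick problem.

\section{Introduction}

Let $z_n=a_n+ib_n$, $n\ge1$, be points of the upper half-plane $\C_+$, not necessarily distinct. We call them nodes, and put $\pi_n(x)=(x-z_n)(x-\bar z_n)$ and $\Pi_n=\pi_1\cdots\pi_n$. The recurrence
\begin{equation}\label{rec}
P_{n+1}(x)=(x-c_{n+1})P_n(x)-d_{n+1}\pi_n(x)P_{n-1}(x),\quad n\ge1,
\end{equation}
with $P_0=1$, $P_1(x)=x-c_1$ and real coefficients, is of $R_{II}$ type. Ismail and Masson \cite{IM} proved that nondegenerate recurrences of this type have an orthogonality functional. Our aim is to decide exactly when this functional is given by a positive measure.

By an \emph{orthogonality measure} for \eqref{rec} we mean a nonzero, locally finite, positive Borel measure $\varphi$ on $\R$ such that
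\begin{equation}\label{orth}
\int_{-\infty}^{\infty}x^j\,\frac{P_n(x)}{\Pi_n(x)}\,d\varphi(x)=0,\qquad 0\le j<n,\quad n\ge 1,
\end{equation}
with all integrals absolutely convergent. Absolute convergence amounts to $\int(1+|x|)^{-1}d\varphi<\infty$, so the total mass may be infinite.

We assume that $\{d_{n+1}\}_{n\ge1}$ is a positive chain sequence \cite{Ch}. Nothing is lost by this, since for nonzero $d_{n+1}$ it is necessary (Remark \ref{necessary}). Thus $d_{n+1}=(1-\ell_n)\ell_{n+1}$, where $\ell_1=0$ and $0<\ell_n<1$ for $n\ge2$. Put
\[
w_1=1,\qquad w_n=\prod_{k=2}^n\frac{\ell_k}{1-\ell_k},\quad n\ge2 .
\]
By Wall's criterion, the chain sequence has multiple parameter sequences precisely when $\sum w_n<\infty$.

For the special recurrence with $z_n=i$, Ismail and Sri Ranga \cite[Thm.~1.2]{IR} obtained an orthogonality measure under the hypothesis $\sum w_n<\infty$. The quadrature rules of \cite{BPR} rest on the same hypothesis. Without it, \cite[Thm.~4.2]{IR}, which builds on \cite{BRS}, gives relations with a correction term, provided that a certain principal value integral on the unit circle exists. Wall's correspondence between the special recurrence and Nevanlinna functions is developed in \cite{W,D17}; see \cite{D26,H} for recent accounts and applications. Variable nodes are treated in \cite{DZ,D11} for finite measures. To our knowledge, no condition on the coefficients equivalent to the existence of $\varphi$ has been given, even for $z_n=i$.

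To state our results, let
\[
s_n=\sum_{k=1}^n\frac{c_k-\ell_ka_{k-1}-(1-\ell_k)a_k}{(1-\ell_k)w_k},
\]
where $a_0=0$, and let
\[
S_n=\sum_{k=1}^nw_k,\quad T_n=\sum_{k=1}^nw_ks_k,\quad U_n=\sum_{k=1}^n\Big(w_ks_k^2+\frac{b_k^2}{w_k}\Big),\quad V_n=S_n-\frac{T_n^2}{U_n}.
\]
The sequence $\{V_n\}$ is positive and increasing.

\begin{theo}\label{main}
Let $z_n=i$ for all $n$.

{\rm(a)} The recurrence \eqref{rec} has an orthogonality measure if and only if
\begin{equation}\label{crit}
\sum_{n=1}^\infty\frac{\sqrt{V_{n+1}}-\sqrt{V_n}}{\sqrt{U_n}}<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\frac{T_n}{U_n}=0 .
\end{equation}
The measure is unique up to a constant factor, and it is finite if and only if $\sum w_n<\infty$.

{\rm(b)} Fix the chain sequence and put $\widetilde S_n=\sum_{k=1}^n1/w_k$. An orthogonality measure exists for every real sequence $\{c_n\}$ if and only if one exists for $c_n\equiv0$, and this happens if and only if
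\begin{equation}\label{allc}
\sum_{n=1}^\infty\frac{w_n}{(S_n\widetilde S_n)^{1/2}}<\infty .
\end{equation}
Condition \eqref{allc} holds if $\sum w_n/n<\infty$, and for monotone $\{w_n\}$ the two conditions are equivalent.
\end{theo}

Thus \eqref{allc} is the weakest hypothesis on the chain sequence alone that can replace the one in \cite{IR}.

For variable nodes, put $D_n=U_nV_n$. We shall see that $\sqrt{D_n}\ge b_1+\dots+b_n$. Hence the next theorem covers every bounded sequence of nodes, and more generally every sequence with $z_{n+1}=O(b_1+\dots+b_n)$.

\begin{theo}\label{moderate}
Suppose that $z_{n+1}=O(\sqrt{D_n})$. If $\{D_n\}$ is bounded, then \eqref{rec} has a finite orthogonality measure. If $\{D_n\}$ is unbounded, then \eqref{rec} has an orthogonality measure if and only if \eqref{crit} holds.
\end{theo}

Example 3 shows that the growth condition cannot be omitted, and that without it the answer is not determined by $S_n$, $T_n$, $U_n$. We therefore need other data in the general case. Let $Q_n$ satisfy \eqref{rec} with $Q_0=0$ and $Q_1=1$. For $y>0$ and $z=iy$, let $\Delta_n(y)$ be the set of values of
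\begin{equation}\label{disc}
-\frac{(z-a_n+h)Q_n(z)-(1-\ell_n)\pi_n(z)Q_{n-1}(z)}{(z-a_n+h)P_n(z)-(1-\ell_n)\pi_n(z)P_{n-1}(z)},\qquad h\in\overline{\C}_+,
\end{equation}
where $\overline\C_+=\C_+\cup\R\cup\{\infty\}$. These sets are the Weyl discs. They are nested, and their intersection $\Delta(y)$ is a closed disc or a point in $\C_+$.

\begin{theo}\label{arbitrary}
For arbitrary nodes in $\C_+$, the recurrence \eqref{rec} has an orthogonality measure if and only if there are real numbers $x_j\to0$ such that
\begin{equation}\label{path}
\sum_{j=0}^\infty\Big(|x_{j+1}-x_j|+\dist\big(x_j,\Delta(2^j)\big)\Big)<\infty .
\end{equation}
\end{theo}

When the sets $\Delta(y)$ are points, this reduces to a classical condition on a single Nevanlinna function. The new content lies in the indeterminate case, where the discs may be tested one at a time and a single measure must then be constructed.

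The estimate behind Theorems \ref{main} and \ref{moderate} is a discrete counterpart of Reiffenstein's formula \cite{R} for the Weyl coefficient of a canonical system, which refines estimates of Langer, Pruckner and Woracek \cite{LPW}. The idea of measuring the spectral scale by the determinant of the accumulated Hamiltonian is taken from \cite{R}. We give a direct proof, which allows the nodes to vary.

In Section \ref{s2} we factor the recurrence and relate \eqref{orth} to an interpolation problem. Section \ref{s3} contains the proofs of Theorems \ref{moderate} and \ref{main}, and Section \ref{s4} that of Theorem \ref{arbitrary}. Section \ref{s5} is devoted to examples.

\section{Polynomials from the recurrence and interpolation}\label{s2}

This section adapts the classical Schur--Nevanlinna algorithm to \eqref{rec}; compare \cite{DZ,D11}. For $z_n=i$ the matrices below correspond to the hyperbolic path that Valk\'o and Vir\'ag \cite{VV} attach to Verblunsky coefficients.

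Let $\N$ be the set of holomorphic maps from $\C_+$ to $\overline\C_+$. Every $m\in\N$ other than $\infty$ has the form
\begin{equation}\label{nev}
m(z)=\alpha+\int_{\widehat\R}\frac{1+xz}{x-z}\,d\psi(x),
\end{equation}
where $\alpha\in\R$ and $\psi$ is a finite positive measure on $\widehat\R=\R\cup\{\infty\}$. The Schwarz--Pick lemma gives $|m'(iy)|\le\Im m(iy)/y$. Therefore
\begin{equation}\label{harnack}
|m(iy')-x|\le\max(y/y',y'/y)\,|m(iy)-x|,\qquad x\in\R,
\end{equation}
and the same inequality holds for $\Im m$.

We write $m_\varphi(z)=\int(x-z)^{-1}d\varphi(x)$, and recall two standard facts \cite{KK}. First, $\int_1^\infty\Im m(iy)\,dy/y$ is finite if and only if $\int\sqrt{1+x^2}\,d\psi$ is finite. In that case $m(iy)$ has a real limit $\alpha'$ as $y\to\infty$, and $m=\alpha'+m_\varphi$ with $d\varphi=(1+x^2)d\psi$. Second, $m=m_\varphi$ with $\varphi$ finite if and only if $y|m(iy)|$ is bounded.

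Define
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
H_k=\begin{pmatrix}w_ks_k^2+b_k^2/w_k&-w_ks_k\\-w_ks_k&w_k\end{pmatrix},
\]
\[
\Theta_k(z)=(z-a_k)I+JH_k,\qquad W_n=\Theta_1\cdots\Theta_n,\qquad W_0=I .
\]
Each $H_k$ is positive definite with $\det H_k=b_k^2$. Hence $(JH_k)^2=-b_k^2I$ and $H_kJH_k=b_k^2J$. A nonzero vector $u=(u^{(1)},u^{(2)})^T$ represents the point $u^{(1)}/u^{(2)}$. This point lies in $\overline\C_+$ if and only if
\[
[u]:=\frac{u^*Ju}{2i}=\Im\big(u^{(1)}\overline{u^{(2)}}\big)\ge0 .
\]
We write $M[v]$ for the M\"obius action of a matrix $M$ on a point $v$.

\begin{theo}\label{factor}
Let $\mathbf e=(0,1)^T$ and $\mathfrak p_n=\prod_{k=1}^n(1-\ell_k)$. Then $\mathfrak p_nW_n\mathbf e=(-Q_n,P_n)^T$, and $\Delta_n(y)=W_n(iy)[\overline\C_+]$.
\end{theo}

\begin{proof}[\bf Proof]
Put $\mathbf p_n=W_n\mathbf e$ and $\mathbf g_n=-JH_n\mathbf e=w_n(1,s_n)^T$. Since $\Theta_n((z-a_n)I-JH_n)=\pi_nI$, we have
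\[
\mathbf p_{n+1}=(z-a_{n+1})\mathbf p_n-W_n\mathbf g_{n+1},\qquad
\pi_n\mathbf p_{n-1}=(z-a_n)\mathbf p_n+W_n\mathbf g_n .
\]
The definitions of $w_n$ and $s_n$ give
\[
(1-\ell_{n+1})\mathbf g_{n+1}-\ell_{n+1}\mathbf g_n=\big(c_{n+1}-\ell_{n+1}a_n-(1-\ell_{n+1})a_{n+1}\big)\mathbf e .
\]
Hence $(1-\ell_{n+1})\mathbf p_{n+1}+\ell_{n+1}\pi_n\mathbf p_{n-1}=(z-c_{n+1})\mathbf p_n$, so $\mathfrak p_n\mathbf p_n$ satisfies \eqref{rec}. The initial values are $\mathbf p_0=\mathbf e$ and $\mathbf p_1=(-1,z-c_1)^T$.

Finally, $W_n(h\mathbf e-\mathbf g_n)=(z-a_n+h)\mathbf p_n-\pi_n\mathbf p_{n-1}$ represents the point \eqref{disc}, and the point represented by $h\mathbf e-\mathbf g_n$ runs over $\overline\C_+$ together with $h$.
\end{proof}

Let $m_n=-Q_n/P_n=W_n[0]$, and set $\N_n=\{W_n[h]:h\in\N\}$ and $\N_\infty=\bigcap_n\N_n$.

\begin{theo}\label{interp}
The set $\N_n$ consists of the functions in $\N$ that agree with $m_n$ at $z_1,\dots,z_n$, counting multiplicities. The sets $\N_n$ are compact and nested, $\N_\infty$ is not empty, and $\Delta(y)=\{m(iy):m\in\N_\infty\}$. The orthogonality measures are the positive multiples of the measures $\varphi$ with $m_\varphi\in\N_\infty$. In particular, one exists if and only if some $m\in\N_\infty$ satisfies
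\begin{equation}\label{R1}
\int_1^\infty\Im m(iy)\,\frac{dy}{y}<\infty\qquad\text{and}\qquad\lim_{y\to\infty}m(iy)=0 .
\end{equation}
\end{theo}

\begin{proof}[\bf Proof]
Let $\eta_k=(s_k-ib_k/w_k)^{-1}\in\C_+$ and $\beta_k(v)=(v-\eta_k)/(v-\bar\eta_k)$. The vectors $(\eta_k,1)^T$ and $(\bar\eta_k,1)^T$ are eigenvectors of $JH_k$ for the eigenvalues $ib_k$ and $-ib_k$. Thus
\begin{equation}\label{schur}
\beta_k\big(\Theta_k(z)[v]\big)=\frac{z-z_k}{z-\bar z_k}\,\beta_k(v).
\end{equation}
By the Schwarz lemma, $h\mapsto\Theta_k[h]$ maps $\N$ onto $\{f\in\N:f(z_k)=\eta_k\}$. By \eqref{schur}, it raises the order of contact of two functions by one at $z_k$ and preserves it elsewhere. Induction on the number of factors proves the first assertion. All functions in $\N_1$ take the value $\eta_1=1/(c_1-z_1)$ at $z_1$, so Montel's theorem gives the second.

By \eqref{schur}, $m_n$ maps $\C_+$ into $\C_+$ and $P_n$ has only real zeros. As $m_n$ is a real rational function vanishing at infinity, $m_n=m_{\varphi_n}$ for a finite measure $\varphi_n$ carried by these zeros. Let $\mathcal R_n=\{p/\Pi_n:\deg p\le2n-1\}$. By partial fractions, a measure $\varphi$ with $\int(1+|x|)^{-1}d\varphi<\infty$ agrees with $\varphi_n$ on $\mathcal R_n$ if and only if $m_\varphi\in\N_n$. Consequently, $m_\varphi\in\N_\infty$ implies \eqref{orth}.

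Conversely, let $\varphi$ be an orthogonality measure, scaled so that $\int d\varphi/\pi_1=1/\pi_1(c_1)$. Since $m_N\in\N_n$ for $n\le N$, the measure $\varphi_N$ has the same normalization and satisfies \eqref{orth} for $n\le N$. Since $P_n$ and $\pi_n$ are coprime, $\mathcal R_N$ is spanned by $1/\pi_1$, $P_1/\pi_1$ and the functions $P_n/\Pi_n$, $xP_n/\Pi_n$ with $2\le n\le N$. Hence $\varphi$ and $\varphi_N$ agree on $\mathcal R_N$ for every $N$.
\end{proof}

\begin{remark}\label{necessary}\rm
Suppose only that the $d_{n+1}$ are real and nonzero, and that an orthogonality measure $\varphi$ exists. We show that they form a positive chain sequence.

The support of $\varphi$ is infinite. Otherwise $P_n$ would vanish on it for all large $n$, and then so would $P_0$, by \eqref{rec}. Hence the Schur algorithm, which inverts \eqref{schur} starting from $m_\varphi$, never stops. It produces points $\eta_k\in\C_+$, and so numbers $w_k>0$ and $s_k\in\R$. After scaling $\varphi$ we have $w_1=1$. These numbers define a recurrence with real coefficients $\tilde c_n$ and a positive chain sequence $\{\tilde d_{n+1}\}$, whose polynomials $\tilde P_n$ satisfy \eqref{orth} by Theorem \ref{interp}.

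Positivity of $\varphi$ forces $P_n=\kappa_n\tilde P_n$ with $\kappa_n$ real and $\kappa_0=\kappa_1=1$. Evaluating both recurrences at $z_n$ gives $\kappa_{n+1}(z_n-\tilde c_{n+1})=\kappa_n(z_n-c_{n+1})$. The imaginary parts show that $\kappa_n\equiv1$, and hence $d_{n+1}=\tilde d_{n+1}$.
\end{remark}

\begin{remark}\label{circle}\rm
Let $z_n=i$. By the identity theorem, $\N_\infty$ has a single element $m=\lim m_n$. In \eqref{nev} we then have $\alpha=c_1/(1+c_1^2)$ and $\psi(\widehat\R)=1/(1+c_1^2)$. The masses of $\varphi_n$ are the weights $\lambda_r^{(n)}$ of \cite[Sect.~3]{IR}. So $\zeta=(x+i)/(x-i)$ carries $(1+c_1^2)\psi$ to the measure $\mu$ on the unit circle constructed in \cite[Thm.~3.2]{IR}.

With $f_\infty=\lim_{x\to\infty}xf(x)$, the functional $f\mapsto\alpha f_\infty+\int((1+x^2)f-f_\infty x)\,d\psi$ sends $1/(x-z)$ to $m(z)$. It therefore agrees with $\varphi_n$ on $\mathcal R_n$, which gives
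\[
\int_{\widehat\R}\Big(\frac{x^jP_n(x)}{(1+x^2)^{n-1}}-\delta_{j,n-1}\,\mathfrak p_nx\Big)d\psi(x)=-\frac{c_1\mathfrak p_n}{1+c_1^2}\,\delta_{j,n-1},\qquad0\le j<n .
\]
The integrand is continuous on $\widehat\R$. This form of \cite[Thm.~4.2]{IR} needs no principal value hypothesis.
\end{remark}

\section{Orthogonality from the recurrence coefficients}\label{s3}

Let $S(t)$, $T(t)$, $U(t)$, $t\ge1$, be the piecewise linear interpolants of $S_n$, $T_n$, $U_n$, and put
\[
\Omega(t)=\begin{pmatrix}U(t)&-T(t)\\-T(t)&S(t)\end{pmatrix},\qquad D=\det\Omega,\qquad V=\frac DU,\qquad\xi=\frac TU+i\sqrt{\frac VU}.
\]
Then $\Omega(n)=H_1+\dots+H_n$, and Minkowski's determinant inequality gives $\sqrt{D_n}\ge b_1+\dots+b_n$. The function $V=\min_{r\in\R}(r,1)\Omega(r,1)^T$ is positive and increasing. In the same way $D/S$ is increasing, so that $D_n\ge b_1^2S_n$. We denote by $\rho$ the hyperbolic distance in $\C_+$.

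\begin{theo}\label{estimate}
Let $K\ge16$ be such that $|z_1|<K\sqrt{D_1}$ and $|z_{n+1}|<K\sqrt{D_n}$ for all $n\ge 1$. Put $y(t)=K\sqrt{D(t)}$. Then, for every $m\in\N_\infty$ and $t\ge1$,
\[
\cosh\rho\big(m(iy(t)),\xi(t)\big)\le5K/2 .
\]
\end{theo}

\begin{proof}[\bf Proof]
Write $t=n-1+\lambda$ with $n\ge2$ and $0\le\lambda\le1$. Put $y=y(t)$, $v=m(iy)$, $\Omega=\Omega(t)$ and $D=D(t)$. For $k\le n$ we have $|z_k|<y$, so the numbers $\nu_k=1/(iy-a_k)$ satisfy
\[
|\nu_k|\le1/y,\qquad-\Im\nu_k\ge1/(2y),\qquad|\nu_kb_k|<1 .
\]
For any real positive semidefinite matrix $G$ and any $\nu\in\C$, direct multiplication gives
\begin{equation}\label{step}
[(I+\nu JG)u]=(1+|\nu|^2\det G)[u]-(\Im\nu)\,u^*Gu .
\end{equation}

We first split the last factor of $W_n(iy)$. Up to a nonzero scalar,
\[
I+\nu_nJH_n=(I+\lambda\nu_nJH_n)(I+\nu'JH_n),\qquad\nu'=\frac{(1-\lambda)\nu_n}{1+\lambda\nu_n^2b_n^2}.
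\]
Here $\Im\nu'$ is a nonnegative multiple of $(1-\lambda|\nu_nb_n|^2)\Im\nu_n$, so $\Im\nu'\le0$. By \eqref{step}, the factor $I+\nu'JH_n$ preserves the inequality $[u]\ge0$. Put $G_k=H_k$ for $k<n$ and $G_n=\lambda H_n$, so that $\sum G_k=\Omega$. Since $m\in\N_n$, there are vectors $u_0,\dots,u_n$ with
\[
u_0=(v,1)^T,\qquad u_{k-1}=(I+\nu_kJG_k)u_k,\qquad[u_n]\ge0 .
\]
Repeated use of \eqref{step} yields
\begin{equation}\label{lower}
\Im v\ge\frac1{2y}\sum_{k=1}^nu_k^*G_ku_k .
\end{equation}

Now use the norm $\|u\|=(u^*\Omega u)^{1/2}$, and let $\gamma_k=\operatorname{tr}(\Omega^{-1}G_k)$. Then $\sum\gamma_k=2$ and $u^*G_ku\le\gamma_k\|u\|^2$. From $J^T\Omega J=D\,\Omega^{-1}$ we also get $\|JG_ku\|\le\sqrt D\,\gamma_k\|u\|$. Thus $\sum\|\nu_kJG_k\|\le2/K\le1/8$, and so
\[
\|u_k-u_n\|\le(e^{1/8}-1)\|u_n\|\le\tfrac17\|u_n\|,\qquad0\le k\le n .
\]
By the triangle inequality,
\[
\Big(\sum_{k=1}^nu_k^*G_ku_k\Big)^{1/2}\ge\Big(1-\frac{\sqrt2}7\Big)\|u_n\|\ge\frac{7-\sqrt2}8\,\|u_0\|\ge\sqrt{\tfrac25}\,\|u_0\| .
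\]
Together with \eqref{lower}, this gives $\|u_0\|^2\le5y\Im v$. The proof is completed by the identity
\[
\|u_0\|^2=U\big(|v-\Re\xi|^2+(\Im\xi)^2\big)=2\sqrt D\,\Im v\,\cosh\rho(v,\xi). \qedhere
\]
\end{proof}

In particular, with constants depending only on $K$ and with $y=y(t)$,
\begin{equation}\label{compare}
\Im m(iy)\asymp\Im\xi(t),\qquad|m(iy)|\asymp|\xi(t)|,\qquad|m(iy)-\xi(t)|\le C\Im\xi(t).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{moderate}]
If $\{D_n\}$ is bounded, so is $\{S_n\}$. Expanding $W_n$ at infinity gives $m_n(z)=-S_n/z+O(z^{-2})$. Thus $\varphi_n$ has mass $S_n$, and $y|m_n(iy)|\le S_n$. Any limit point of $\{m_n\}$ belongs to $\N_\infty$ and is the transform of a finite measure.

Now let $D_n\to\infty$, choose $K$ as in Theorem \ref{estimate}, and take any $m\in\N_\infty$. The function $y(t)$ increases continuously to infinity. By \eqref{compare}, the integral in \eqref{R1} converges if and only if the following one does:
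\[
\int_1^\infty\sqrt{V/U}\;d\log\sqrt{UV}=\sum_{k=1}^\infty(A_k+B_k),
\]
where
\[
A_k=\int_k^{k+1}U^{-1/2}\,d\sqrt V,\qquad B_k=\int_k^{k+1}\sqrt V\,d\big(-U^{-1/2}\big).
\]
Let $\sigma_k$ be the $k$th term of the series in \eqref{crit}. Clearly $A_k\le\sigma_k$, and integration by parts gives $\sum_{k\le n}B_k\le\sqrt{V_1/U_1}+\sum_{k\le n}A_k$. So $\sum\sigma_k<\infty$ implies $\sum(A_k+B_k)<\infty$.

For the converse we show that $\sigma_k\le C(A_k+B_k)$. If $U_{k+1}\le2U_k$, then $\sigma_k\le\sqrt2A_k$. Otherwise put $\lambda=U_k/(U_{k+1}-U_k)\in(0,1)$, so that $U(k+\lambda)=2U_k$. For $0\le r\le1$ we have $D(k+r)=D_k+rE+r^2b_{k+1}^2$ with some $E\ge0$. Also $b_{k+1}^2\le K^2D_k$. Therefore $D_{k+1}\le(1+K^2)D(k+\lambda)/\lambda$, and since $\lambda U_{k+1}\ge U_k$,
\[
V_{k+1}\le2(1+K^2)\,V(k+\lambda).
\]
Restricting the integrals $A_k$ and $B_k$ to $[k,k+\lambda]$ gives
\[
\frac{\sqrt{V(k+\lambda)}-\sqrt{V_k}}{\sqrt{U_k}}\le\sqrt2A_k,\qquad\big(1-2^{-1/2}\big)\sqrt{\frac{V_k}{U_k}}\le B_k .
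\]
Hence $\sigma_k\le\sqrt{V_{k+1}/U_k}\le C(A_k+B_k)$.

Thus the integral in \eqref{R1} and the series in \eqref{crit} converge or diverge together. When they converge, $m(iy)$ has a real limit $\alpha'$, and \eqref{compare} shows that $T_n/U_n=\Re\xi(n)\to\alpha'$. So \eqref{R1} is equivalent to \eqref{crit} for every $m\in\N_\infty$, and Theorem \ref{interp} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(a) Here $D_n\ge n^2$, so the criterion follows from Theorem \ref{moderate}. Uniqueness holds because $\N_\infty=\{m\}$. By \eqref{compare}, $y|m(iy)|\asymp\sqrt{V(t)S(t)}$ at $y=y(t)$. Since $V_1\le V\le S$, this is bounded if and only if $\sum w_n<\infty$.

(b) For $c_n\equiv0$ we have $T_n=0$, $U_n=\widetilde S_n$ and $V_n=S_n$. Then \eqref{crit} reads
\begin{equation}\label{zero}
\sum_{n=1}^\infty\sigma_n^0<\infty,\qquad\sigma_n^0=\frac{\sqrt{S_{n+1}}-\sqrt{S_n}}{\widetilde S_n^{1/2}} .
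\end{equation}
Let $r_n$ be the $n$th term in \eqref{allc}. We always have $\sigma_n^0\ge r_{n+1}/2$, and $\sigma_n^0\le\sqrt2\,r_{n+1}$ if $\widetilde S_{n+1}\le2\widetilde S_n$. For the remaining indices $w_{n+1}<1/\widetilde S_n$, so $\sigma_n^0\le\widetilde S_n^{-3/2}$. These terms are summable, because $\widetilde S_n$ at least doubles at each such index. Hence \eqref{zero} is equivalent to \eqref{allc}.

Assume \eqref{zero}. Then $\widetilde S_n\to\infty$, since otherwise $S_n\widetilde S_n\ge n^2$ would give $S_n\to\infty$ and the series would diverge. Kronecker's lemma now gives $S_n/\widetilde S_n\to0$. For arbitrary real $c_n$ we have $U_n\ge\widetilde S_n$ and $V_n\le S_n$. Therefore $(T_n/U_n)^2\le S_n/U_n\to0$. As $\widetilde S_n^{-1/2}$ is decreasing, summation by parts gives
\[
\sum_{n=1}^N\frac{\sqrt{V_{n+1}}-\sqrt{V_n}}{\sqrt{U_n}}\le\sum_{n=1}^N\frac{\sqrt{V_{n+1}}-\sqrt{V_n}}{\widetilde S_n^{1/2}}\le1+\sum_{n=1}^N\sigma_n^0 .
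\]
So \eqref{crit} holds for every $\{c_n\}$.

Finally, $r_n\le w_n/n$ because $S_n\widetilde S_n\ge n^2$. Suppose that \eqref{allc} holds and $\{w_n\}$ is monotone. Since $S_n/\widetilde S_n\to0$, the sequence is nonincreasing, and so $\widetilde S_n\le n/w_n$. H\"older's inequality then gives
\[
\sum_{n\le N}\frac{w_n}n\le\Big(\sum_{n\le N}\frac{w_n^{3/2}}{\sqrt{nS_n}}\Big)^{2/3}\Big(\sum_{n\le N}\frac{S_n}{n^2}\Big)^{1/3}\le\Big(\sum_{n\le N}r_n\Big)^{2/3}\Big(2\sum_{n\le N}\frac{w_n}n\Big)^{1/3}.
\]
Thus $\sum w_n/n\le\sqrt2\sum r_n$.
\end{proof}

Since $|\zeta-1|=2/\sqrt{1+x^2}$, Remark \ref{circle} and the proof of Theorem \ref{moderate} also give the following statement on the unit circle.

\begin{coro}
Let $z_n=i$ and let $\mu$ be the measure of {\rm\cite[Thm.~3.2]{IR}}. Then $\int|\zeta-1|^{-1}d\mu(\zeta)<\infty$ if and only if the series in \eqref{crit} converges.
\end{coro}

\section{Orthogonality for arbitrary nodes}\label{s4}

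We need a way to prescribe two values of a function in $\N_n$, and a way to join several such functions into one.

Fix $n$, and let $z=iy$ be different from all the nodes. For $v\in\C$ put $u_0=(v,1)^T$ and $u_k=(z-\bar z_k)\Theta_k(z)^{-1}u_{k-1}$. The Hermitian matrix $H_k+ib_kJ$ has positive trace and zero determinant, so it is positive semidefinite. Define the affine map
\[
X_y(v)=\Big(\frac{\sqrt y}{z-\bar z_k}\,(H_k+ib_kJ)^{1/2}u_k\Big)_{k=1}^n\in\C^{2n}.
\]

\begin{theo}\label{twopoint}
Suppose that $iy$ and $iy'$ are distinct and are not nodes. Then $v\in\Delta_n(y)$ if and only if $\|X_y(v)\|^2\le\Im v$. Moreover, if $v,v'\in\C_+$ satisfy
\[
\|X_y(v)\|^2\le\tfrac14\Im v,\qquad\|X_{y'}(v')\|^2\le\tfrac14\Im v',\qquad
\frac{|v-\bar v'|}{\sqrt{\Im v\Im v'}}\le\frac{y+y'}{2\sqrt{yy'}},
\]
then some $f\in\N_n$ has $f(iy)=v$ and $f(iy')=v'$.
\end{theo}

\begin{proof}[\bf Proof]
Direct multiplication gives
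\[
\Theta_k(z')^*J\Theta_k(z)=(z-\bar z_k)(\bar z'-z_k)J+(z-\bar z')(H_k+ib_kJ).
\]
Let $u_k'$ be the vectors belonging to $z'=iy'$ and $v'$. Summing over $k$, we obtain
\[
v-\bar v'=u_n'^*Ju_n+i\,\frac{y+y'}{\sqrt{yy'}}\,\big\langle X_y(v),X_{y'}(v')\big\rangle .
\]
The case $y'=y$, $v'=v$ of this identity is $[u_n]=\Im v-\|X_y(v)\|^2$, which proves the first assertion. Under the hypotheses of the second,
\[
|u_n'^*Ju_n|\le\frac34\,\frac{y+y'}{\sqrt{yy'}}\sqrt{\Im v\Im v'}\le\frac{y+y'}{\sqrt{yy'}}\sqrt{[u_n][u_n']}.
\]
This says that the points represented by $u_n$ and $u_n'$ are at hyperbolic distance at most $\rho(iy,iy')$. Hence they are the values at $iy$ and $iy'$ of some $h\in\N$, and we take $f=W_n[h]$.
\end{proof}

\begin{theo}\label{glue}
Let $0<y_0<\dots<y_{N-1}$, where no $iy_j$ is a node. Put $\phi_j(z)=y_j^2/(z^2+y_j^2)$ for $0\le j<N$, and $\phi_{-1}=0$, $\phi_N=1$, $\chi_j=\phi_j-\phi_{j-1}$. If $f_0,\dots,f_N\in\N_n$ and $f_j(iy_j)=f_{j+1}(iy_j)$ for $0\le j<N$, then $F=\sum_{j=0}^N\chi_jf_j$ belongs to $\N_n$.
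\end{theo}

\begin{proof}[\bf Proof]
Since $F=f_N+\sum_{j<N}\phi_j(f_j-f_{j+1})$, the function $F$ is holomorphic in $\C_+$. Since $\sum\chi_j=1$, it agrees with $m_n$ at $z_1,\dots,z_n$. It remains to show that $F\in\N$.

Let $\psi_j$ be the measure of $f_j$ in \eqref{nev}. On $\widehat\R$ we have $\chi_j\ge0$, so $\psi=\sum\chi_j\psi_j$ is a positive measure. The identity
\[
\frac{1+xz}{x-z}\big(\phi_j(z)-\phi_j(x)\big)=\frac{y_j^2(1+xz)(x+z)}{(z^2+y_j^2)(x^2+y_j^2)}
\]
shows that $F(z)-\int\frac{1+xz}{x-z}\,d\psi(x)$ is a real rational function, bounded at infinity, whose poles can only be at the points $\pm iy_j$. It has no pole in $\C_+$, and so by symmetry none at all. It is therefore a real constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{arbitrary}]
Suppose that $m\in\N_\infty$ satisfies \eqref{R1}, and put $x_j=\Re m(2^ji)$. Then $x_j\to0$. Both $|x_{j+1}-x_j|$ and $\dist(x_j,\Delta(2^j))\le\Im m(2^ji)$ are at most a constant times $\int_{2^j}^{2^{j+1}}\Im m(iy)\,dy/y$. This proves necessity.

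For sufficiency, let $L=2^7$ and $y_j=\theta L^j$, where $\theta\in[1,2]$ is chosen so that no $iy_j$ is a node. Rename $x_{7j}$ as $x_j$. By \eqref{path}, \eqref{harnack} and Theorem \ref{interp}, the positive numbers
\[
\delta_j=|x_{j+1}-x_j|+\dist(x_j,\Delta(y_j))
\]
are summable. So are the numbers $\varepsilon_j=\sum_k2^{-|j-k|}\delta_k$, and we can choose $\omega_j\in\Delta(y_j)$ such that
\begin{equation}\label{eps}
|\omega_j-x_j|\le\varepsilon_j,\qquad|x_{j+1}-x_j|\le\varepsilon_j,\qquad\varepsilon_j\le2^{|j-k|}\varepsilon_k .
\end{equation}

Fix $n$ and consider the indices $0\le j\le n$. As $X_{y_j}$ is affine, $\|X_{y_j}(v)-X_{y_j}(v')\|=\kappa_j|v-v'|$ for some $\kappa_j\ge0$. By Theorem \ref{twopoint}, $\|X_{y_j}(\omega_j)\|\le\sqrt{\varepsilon_j}$. Call $j$ \emph{active} if $16\kappa_j\sqrt{\varepsilon_j}\le1$.

If $j$ is not active, the whole disc is close to $x_j$. Indeed, let $v\in\Delta_n(y_j)$ and $r=|v-\omega_j|/\varepsilon_j$. Then $\kappa_j|v-\omega_j|\le\sqrt{\Im v}+\sqrt{\varepsilon_j}$, which gives $r/16\le\sqrt{1+r}+1$ and hence $r\le288$. Thus $|v-x_j|\le289\varepsilon_j$.

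If $j$ is active, put $v_j=\omega_j+16i\varepsilon_j$. Then $|v_j-x_j|\le17\varepsilon_j$ and
\[
\|X_{y_j}(v_j)\|^2\le4\varepsilon_j\le\tfrac14\Im v_j .
\]
Let $j<k$ both be active and put $p=k-j$. By \eqref{eps}, $\varepsilon_l\le2^{p/2}\sqrt{\varepsilon_j\varepsilon_k}$ for $j\le l\le k$. Since $34+p\le8^{p+1}$, we get
\[
|v_j-\bar v_k|\le(34+p)\,2^{p/2}\sqrt{\varepsilon_j\varepsilon_k}\le\tfrac12L^{p/2}\sqrt{\Im v_j\Im v_k}.
\]
By Theorem \ref{twopoint}, some function in $\N_n$ takes the values $v_j$ at $iy_j$ and $v_k$ at $iy_k$.

For $0\le j\le n$, let $j_-$ be the largest active index less than $j$, and let $j_+$ be the smallest active index not less than $j$. Choose $f_j\in\N_n$ with $f_j(iy_{j_\pm})=v_{j_\pm}$, omitting a condition when its index does not exist. Use the same function whenever the pair $(j_-,j_+)$ is the same. Then $f_j(iy_j)=f_{j+1}(iy_j)$ for $j<n$, and
\[
|f_j(iy_j)-x_j|\le289\varepsilon_j,\qquad0\le j\le n .
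\]

Theorem \ref{glue}, with $N=n$, gives $F_n=\sum\chi_jf_j\in\N_n$. Let $k<n$ and $z=2iy_k$. We have $|\phi_j(z)|\le L^{2(j-k)}$ for $j\le k$, and $|1-\phi_j(z)|\le5L^{2(k-j)}$ for $j>k$. Hence $|\chi_j(z)|\le CL^{-2|j-k|}$. By \eqref{harnack} and \eqref{eps},
\[
|f_j(z)-x_k|\le2L^{|j-k|}\cdot289\varepsilon_j+|x_j-x_k|\le C(2L)^{|j-k|}\varepsilon_k .
\]
Since $\sum\chi_j=1$, it follows that $|F_n(2iy_k)-x_k|\le C\varepsilon_k$, with an absolute constant $C$.

Let $m\in\N_\infty$ be a limit point of $\{F_n\}$. It satisfies the same bound for every $k$. By \eqref{harnack}, $|m(iy)-x_k|\le C'\varepsilon_k$ for $y_k\le y\le y_{k+1}$. As $x_k\to0$ and $\sum\varepsilon_k<\infty$, the function $m$ satisfies \eqref{R1}.
\end{proof}

\section{Examples}\label{s5}

\noindent{\bf Example 1}. Let $z_n=i$, and take the chain sequence of \cite[Example 4]{IR},
\[
d_{n+1}=\frac14\,\frac{n(2\lambda+n+1)}{(\lambda+n)(\lambda+n+1)},\qquad\ell_{n+1}=\frac n{2(\lambda+n+1)},\qquad\lambda>-1 .
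\]
Here $w_n=(n-1)!/(2\lambda+3)_{n-1}\asymp n^{-2\lambda-2}$. The hypothesis of \cite[Thm.~1.2]{IR} holds only for $\lambda>-1/2$. Theorem \ref{main}(b) gives an orthogonality measure in the whole range $\lambda>-1$, for every real sequence $\{c_n\}$.

To see the borderline, note that any positive sequence with $w_1=1$ arises from a chain sequence, through $\ell_n=w_n/(w_{n-1}+w_n)$. For $w_n=(1+\log n)^{-\gamma}$, a measure exists for every $\{c_n\}$ if and only if $\gamma>1$.

\medskip
\noindent{\bf Example 2}. When \eqref{allc} fails, the answer can depend on $\{c_n\}$. Let $z_n=i$, $d_2=1/2$, $d_{n+1}=1/4$ for $n\ge2$, and $c_n\equiv c$. Then $w_n=1$, $s_n=c(2n-1)$ and
\[
T_n=cn^2,\qquad U_n=n+\tfrac13c^2n(4n^2-1).
\]
For $c=0$ the terms of the series in \eqref{crit} are asymptotic to $1/(2n)$, so there is no orthogonality measure. For $c\ne0$ we have $V_n=n/4+O(1/n)$. The terms are then $O(n^{-2})$ and $T_n/U_n\to0$, so there is one.

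This can be confirmed directly. Let $q(z)=\sqrt{c^2-1-2cz}$ with $q(i)=i-c$, and let $r_\pm=(z-c\pm q)/2$. Then $P_n=r_+^n+r_-^n$ and $Q_n=(r_+^n-r_-^n)/q$ for $n\ge1$. Since $r_-(i)=0$, we get $m=-1/q$. For $c\neq0$ the measure is therefore
\[
d\varphi(x)=\frac{dx}{\pi\sqrt{2cx+1-c^2}}\qquad\text{on the half-line }\ 2cx+1-c^2>0 ,
\]
and it has infinite mass.

\medskip
\noindent{\bf Example 3}. Keep the chain sequence of Example 2. Let $z_n=a_n+i$ with $a_n=n^\gamma$, and let $c_1=a_1$ and $c_n=(a_{n-1}+a_n)/2$ for $n\ge2$. For every $\gamma$ we have $H_n=I$ and $\sqrt{D_n}=n$, and the series in \eqref{crit} diverges. If $\gamma\le1$, Theorem \ref{moderate} shows that there is no orthogonality measure.

If $\gamma>1$, the product
\[
B(z)=\prod_{k=1}^\infty\frac{z-z_k}{z-\bar z_k}=\prod_{k=1}^\infty\Big(1-\frac{2i}{z-\bar z_k}\Big)
\]
converges, and $B(iy)\to1$ as $y\to\infty$. Since all $\eta_k$ equal $i$, \eqref{schur} shows that $m=i(1-B)/(1+B)$ belongs to $\N_\infty$. We have $m(iy)\to0$ and, for large $y$,
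\[
\Im m(iy)\le1-|B(iy)|^2\le\sum_{k=1}^\infty\frac{4y}{a_k^2+y^2}.
\]
As $\sum1/a_k<\infty$, condition \eqref{R1} holds and an orthogonality measure exists. Hence the hypothesis of Theorem \ref{moderate} cannot be weakened to $z_{n+1}=O(D_n^{1/2+\varepsilon})$ for any $\varepsilon>0$.

\end{document}
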